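# Reading tilting modules and the Serre functor off the poset of silting complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Kase proved that the poset of support tilting modules of a hereditary algebra determines its tilting modules. The same statement fails in global dimension two. We show that it holds for all quasi-hereditary algebras, and for tilting modules of any projective dimension, once the poset is enlarged to that of all silting complexes. Among algebras of finite global dimension, this poset also determines the Serre functor on exceptional sequences and detects quasi-heredity up to derived equivalence. It is a complete derived invariant for path algebras without multiple arrows and for incidence algebras of finite lattices.

## 1. Introduction

Tilting modules, and more generally tilting complexes, control derived equivalences of finite dimensional algebras [H, R]. Riedtmann–Schofield [RS] and Happel–Unger [HU1] organized tilting modules into a poset whose Hasse quiver records mutation. Happel and Unger [HU2] then showed that this poset recovers an acyclic quiver without multiple arrows and isolated vertices. Two enlargements make mutation always possible: the poset of support τ-tilting modules [AIR] and the poset of silting complexes [AI]. The first is the interval of two-term complexes in the second.

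The price of enlarging is that tilting modules are mixed with other objects. Kase [K1] asked whether the order alone can pick them out, and proved that it can for hereditary algebras. In [K2] he asked more generally how much of an algebra the order remembers. He showed there that the support τ-tilting poset determines the τ-tilting modules, and the quiver up to loops and multiple arrows. However, it does not determine the tilting modules, even in global dimension two (Example 2.3). The difficulty is that the order is defined by vanishing of morphisms of *positive* degree, whereas being tilting is a condition in *negative* degrees.

**Notation.** The field $k$ is algebraically closed, and $\Lambda,\Gamma$ are basic finite dimensional $k$-algebras.

1. Modules are finitely generated right modules, and $P_1,\dots,P_n$ are the indecomposable projective $\Lambda$-modules.
2. We put $\mathcal T_\Lambda=\mathsf K^{\rm b}(\operatorname{proj}\Lambda)$, and $\nu$ denotes the derived Nakayama functor.
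3. $\operatorname{silt}\Lambda$ is the poset of basic silting complexes. $\operatorname{tilt}\Lambda$ is its subposet of tilting modules, of any finite projective dimension.

**Question 1.1.** Does the poset $\operatorname{silt}\Lambda$ determine the tilting modules? Does it determine $\Lambda$ up to derived equivalence?

We answer the first question for quasi-hereditary algebras. These include all algebras with acyclic quiver, all algebras of global dimension at most two, Schur algebras and blocks of category $\mathcal O$. No assumption on the second algebra is needed.

**Theorem 1.2.** *Let $\Lambda$ be quasi-hereditary and let $\Gamma$ be arbitrary. Every poset isomorphism $\rho:\operatorname{silt}\Lambda\to\operatorname{silt}\Gamma$ with $\rho(\Lambda)=\Gamma$ restricts to an isomorphism*
$$\operatorname{tilt}\Lambda\simeq\operatorname{tilt}\Gamma$$
*which preserves projective dimension.*

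In finite global dimension no base point is needed, and the order recovers the Serre functor.

**Theorem 1.3.** *Let $\Lambda$ be quasi-hereditary, let $\Gamma$ have finite global dimension, and let $\rho:\operatorname{silt}\Lambda\to\operatorname{silt}\Gamma$ be any poset isomorphism.*

1. *$\rho(\Lambda)$ is a tilting complex. Its endomorphism algebra $B$ is quasi-hereditary, and $\operatorname{gl.dim}B=\operatorname{gl.dim}\Lambda$.*
2. *If $T$ lies in the component of $\Lambda$ in the Hasse quiver, then $\rho(\nu T)=\nu\rho(T)$. Moreover, $T$ is a tilting complex if and only if $\rho(T)$ is.*

This leads to derived reconstruction theorems.

**Theorem 1.4.** *Let $\Gamma$ have finite global dimension and suppose that $\operatorname{silt}\Lambda\simeq\operatorname{silt}\Gamma$.*

1. *If $\Lambda=kQ$ for an acyclic quiver $Q$, then $\Gamma$ is derived equivalent to $kQ'$, where $Q'$ differs from $Q$ only in the multiplicities of its multiple arrows. If $Q$ has no multiple arrows, every isomorphism $\operatorname{silt}\Lambda\to\operatorname{silt}\Gamma$ is induced by a derived equivalence.*
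2. *If $\Lambda$ is the incidence algebra of a finite poset $\mathbb X$, then $\Gamma$ is derived equivalent to a twist of $\Lambda$ by a class in $H^2(\mathbb X,k^\times)$. If this group vanishes, for instance if $\mathbb X$ is a lattice, then $\Gamma$ is derived equivalent to $\Lambda$.*

Some hypothesis on $\Gamma$ is necessary in Theorems 1.3 and 1.4, since every local algebra has silting poset $\mathbb Z$ [AI, Theorem 2.26]. Eisele [E] gives less trivial isomorphisms between silting posets of different algebras.

The proofs have two steps. First, for *arbitrary* algebras, an isomorphism of silting posets induces a bijection on indecomposable summands that preserves the highest degree of a nonzero morphism (Theorem 3.4). Its precursor is Kase's bijection on τ-rigid pairs, obtained when the support τ-tilting poset is a lattice [K2]. We borrow from it the idea of recovering summands from meets of neighbours. Second, we convert highest degrees into lowest degrees along exceptional sequences.

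Our theorems use the whole silting poset, so they do not formally contain the two-term result of [K1]. We do not settle whether Theorem 1.2 holds for every $\Lambda$ of finite global dimension.

## 2. Preliminaries

### 2.1. Tilting modules

For $X,Y\in\mathcal T_\Lambda$, put $\operatorname{Hom}^*(X,Y)=\bigoplus_j\operatorname{Hom}(X,Y[j])$. This space is finite dimensional. Let
$$t(X,Y)=\sup\{j\mid \operatorname{Hom}(X,Y[j])\ne0\},\qquad b(X,Y)=\inf\{j\mid \operatorname{Hom}(X,Y[j])\ne0\}$$
be its top and bottom degrees. If the space is zero, then $t=-\infty$ and $b=+\infty$. Thus $X$ is a module exactly when $t(\Lambda,X)\le0\le b(\Lambda,X)$. In that case $\operatorname{pd}X=t(X,\Lambda)$.

If $\operatorname{gl.dim}\Lambda<\infty$, then $\mathcal T_\Lambda=\mathsf D^{\rm b}(\operatorname{mod}\Lambda)$ and $\nu$ is its Serre functor [H]. Hence
$$b(X,Y)=-t(Y,\nu X)=-t(\nu^{-1}Y,X).\tag{2.1}$$

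**Definition 2.1.** An object $T\in\mathcal T_\Lambda$ is *presilting* if $t(T,T)\le0$. It is *silting* if moreover $\operatorname{thick}T=\mathcal T_\Lambda$. A silting complex $T$ is a *tilting complex* if $b(T,T)\ge0$. A *tilting module* is a silting complex that is isomorphic to a module.

The last notion agrees with the usual one for modules of finite projective dimension.

### 2.2. Silting complexes

**Definition-Theorem 2.2** [AI, Theorem 2.11]**.** The relation $T\ge U\iff t(T,U)\le0$ is a partial order on $\operatorname{silt}\Lambda$.

On $\operatorname{tilt}\Lambda$ this is the order of [HU1]. We use the following facts.

**(S1)** Let $X$ be presilting and $W\in\operatorname{thick}X$. If $t(X,W)\le0$, then $W$ is an iterated extension of objects $X'[i]$ with $X'\in\operatorname{add}X$ and $i\ge0$. If $t(W,X)\le0$, the same holds with $i\le0$. If both conditions hold, then $W\in\operatorname{add}X$ [AI, Propositions 2.13 and 2.23, and their duals].

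**(S2)** Let $T=R\oplus R'\in\operatorname{silt}\Lambda$. Complete a minimal left $\operatorname{add}R'$-approximation to a triangle
$$R\to R''\to R^*\to R[1].$$
The *left mutation* $\mu_R(T)=R^*\oplus R'$ belongs to $\operatorname{silt}\Lambda$, and $\mu_R(T)\le T$. Right mutation is defined dually and is inverse to left mutation [AI, Theorem 2.31, Proposition 2.33].

**(S3)** Every element of $\operatorname{silt}\Lambda$ has $n$ indecomposable summands. The lower covers of $T$ are exactly the $\mu_X(T)$ with $X$ an indecomposable summand of $T$. The complex $\mu_X(T)$ contains all these summands except $X$. The dual statement holds for upper covers [AI, Corollary 2.28, Theorem 2.35].

**(S4)** Suppose that $X_1,\dots,X_m$ generate $\mathcal T_\Lambda$ and that $\operatorname{Hom}^*(X_j,X_i)=0$ for $j>i$. Then $\mathcal T_\Lambda=\operatorname{thick}X_m*\cdots*\operatorname{thick}X_1$ (see [AI, Lemma 2.22]). We call the resulting pieces $W_j\in\operatorname{thick}X_j$ of an object $W$ its *factors*.

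**(S5)** Let $X\oplus R\in\operatorname{silt}\Lambda$ with $X$ indecomposable. There is $S\in\mathsf D^{\rm b}(\operatorname{mod}\Lambda)$ such that $\operatorname{Hom}^*(R,S)=0$ and $\operatorname{Hom}^*(X,S)=k$, concentrated in degree $0$ [KY, §5].

A *silting summand* is an indecomposable direct summand of some silting complex. We write $\mathsf S(\Lambda)$ for the set of their isomorphism classes.

### 2.3. Quasi-hereditary case

Assume that $\operatorname{gl.dim}\Lambda<\infty$. An object $E$ is *exceptional* if $\operatorname{Hom}^*(E,E)=k$. A *full exceptional sequence* is a generating sequence $(E_1,\dots,E_n)$ of exceptional objects with $\operatorname{Hom}^*(E_j,E_i)=0$ for $j>i$. For suitable integers $a_i$, the sum $\bigoplus E_i[a_i]$ is silting [AI, Proposition 3.5]. Hence all $E_i$ lie in $\mathsf S(\Lambda)$.

The following facts are standard [B].

* The other terms and its position determine $\operatorname{thick}E_i$. The objects of $\operatorname{thick}E_i$ are sums of shifts of $E_i$.
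* An adjacent pair $(E,F)$ may be replaced by $(F,\mathsf R(E,F))$, where $\mathsf R(E,F)$ is the cocone of the canonical map $E\to\operatorname{Hom}^*(E,F)^\vee\otimes F$. There is a dual operation. Using these, any term can be made first or last, and any two terms can be made adjacent in their given order.
* The sequences $(\nu E_n,E_1,\dots,E_{n-1})$ and $(E_2,\dots,E_n,\nu^{-1}E_1)$ are full exceptional sequences.

An algebra $\Lambda$ is *quasi-hereditary* if, for some numbering of the $P_i$, there are exact sequences
$$0\to K_i\to P_i\to\Delta_i\to0$$
such that $\operatorname{End}\Delta_i=k$, $\operatorname{Hom}(\Delta_j,\Delta_i)=0$ for $j>i$, and $K_i$ is filtered by modules $\Delta_j$ with $j>i$.

In this case $\operatorname{gl.dim}\Lambda<\infty$, and there are costandard modules $\nabla_i$ with the following properties [DR, Kr].

* $(\Delta_1,\dots,\Delta_n)$ and $(\nabla_n,\dots,\nabla_1)$ are full exceptional sequences.
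* $\operatorname{Hom}^*(\Delta_i,\nabla_j)$ is $k$ in degree $0$ if $i=j$, and is zero otherwise.
* The least $j$ with $\operatorname{Hom}(P_i,\nabla_j)\neq0$ is $j=i$.

**Example 2.3.** Let $\Lambda$ be the Auslander algebra of $k[x]/(x^2)$. It is quasi-hereditary of global dimension two. Its projectives $P_1$ and $P_2$ are uniserial with composition series $(1,2,1)$ and $(2,1)$. The support τ-tilting poset is the hexagon formed by the chains
$$\Lambda>P_1\oplus S_1>S_1>0,\qquad \Lambda>P_2\oplus S_2>S_2>0.$$
The module $P_1\oplus S_1$ is tilting. The module $P_2\oplus S_2$ is not, since it omits the projective-injective module $P_1$. So the automorphism exchanging the two chains does not preserve tilting modules.

## 3. Proof of Theorem 1.2

We fix a poset isomorphism $\rho:\operatorname{silt}\Lambda\to\operatorname{silt}\Gamma$. In §3.1 and §3.2 both algebras are arbitrary.

### 3.1. Neighbours of a silting complex

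**Lemma 3.1.** *Let $T=R\oplus R'$ and $U$ belong to $\operatorname{silt}\Lambda$, with $U\le T$. Then $U\le\mu_R(T)$ if and only if the top of the $\operatorname{End}(T)$-module $\operatorname{Hom}(T,U)$ contains no simple module corresponding to a summand of $R$.*

*Consequently, $\mu_R(T)$ is the meet of $T$ and the $\mu_Y(T)$, where $Y$ runs over the indecomposable summands of $R$. In particular, $T[1]=\mu_T(T)$ is the meet of all lower covers of $T$.*

*Proof.* Apply $\operatorname{Hom}(-,U)$ to the triangle in (S2). We get $\operatorname{Hom}(R^*,U[j])=0$ for $j\ge2$, and
$$\operatorname{Hom}(R^*,U[1])\cong\operatorname{Coker}\big(\operatorname{Hom}(R'',U)\to\operatorname{Hom}(R,U)\big).$$
Since $R\to R''$ is an approximation, this cokernel vanishes exactly when every map $R\to U$ factors through $\operatorname{add}R'$. Equivalently, $\operatorname{Hom}(T,U)$ is generated by $\operatorname{Hom}(R',U)$, which is the stated condition on the top. This condition holds for $R$ if and only if it holds for each indecomposable summand of $R$. ∎

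A *pointed* silting complex is a pair $(T,X)$, where $T=X\oplus R\in\operatorname{silt}\Lambda$ and $X$ is indecomposable. Put $T^{\downarrow}=\mu_R(T)$, pointed again by $X$. By (S2), $\downarrow$ is a bijection on pointed silting complexes. Its inverse $\uparrow$ is right mutation at $R$. We write $T^{\downarrow m}$ and $T^{\uparrow m}$ for the iterates.

**Lemma 3.2.** *For $Z\in\mathcal T_\Lambda$ and $m\ge0$ we have*
$$t(Z,T^{\downarrow m})\le0\iff t(Z,X)\le0\ \text{ and }\ t(Z,T)\le m,$$
$$t(T^{\uparrow m},Z)\le0\iff t(X,Z)\le0\ \text{ and }\ t(T,Z)\le m.$$

*Proof.* Both sides of the first equivalence imply $t(Z,X)\le0$, so we assume this. The middle term $R''$ of the mutation triangle lies in $\operatorname{add}X$. Hence $\operatorname{Hom}(Z,R^*[j])\cong\operatorname{Hom}(Z,R[j+1])$ for $j\ge1$. Iterating gives the first equivalence. The second is dual. ∎

By (S3), a pointing of $T$ amounts to a choice of lower cover. So we may define $\rho(T,X)=(\rho T,X')$ by the condition $\rho(\mu_X T)=\mu_{X'}(\rho T)$.

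**Lemma 3.3.** *The map $\rho$ commutes with $[1]$ on silting complexes. It commutes with $\downarrow$ and $\uparrow$ on pointed silting complexes.*

*Proof.* Lemma 3.1 describes $T[1]$, and the underlying complex of $T^\downarrow$, in terms of the order and the cover $\mu_X(T)$. To describe the pointing of $T^\downarrow$, we claim that $\mu_X(T^\downarrow)$ is the only lower cover of $T^\downarrow$ that is $\ge T[1]$.

We have $T[1]\le T^\downarrow$ and $\operatorname{Hom}(X,T[1])=0$. So Lemma 3.1, applied to $T^\downarrow$, gives $T[1]\le\mu_X(T^\downarrow)$. Any other lower cover $V$ contains $X$, so $t(V,X)\le0$. If $V\ge T[1]$, then Lemma 3.2 gives $V\ge T^\downarrow$, which is impossible. This proves the claim.

Thus $\rho$ commutes with $\downarrow$, and hence with its inverse. ∎

### 3.2. Determining indecomposable summands

**Theorem 3.4.** *There is a unique bijection $\rho:\mathsf S(\Lambda)\to\mathsf S(\Gamma)$ such that*
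$$X\in\operatorname{add}U\iff\rho X\in\operatorname{add}\rho U$$
*for all $X\in\mathsf S(\Lambda)$ and $U\in\operatorname{silt}\Lambda$. It commutes with $[1]$, and*
$$t(\rho Y,\rho X)=t(Y,X)\qquad\text{for all }X,Y\in\mathsf S(\Lambda).$$

*Proof.* Let $(T,X)$ be pointed, with image $(\rho T,X')$. By (S1), $X\in\operatorname{add}U$ if and only if $t(X,U)\le0$ and $t(U,X)\le0$. By Lemma 3.2, this holds if and only if
$$T^{\uparrow m}\ge U\ge T^{\downarrow m}\quad\text{for some }m.$$
Lemma 3.3 now gives $X\in\operatorname{add}U\iff X'\in\operatorname{add}\rho U$.

A silting summand is determined by the set of silting complexes containing it. Indeed, if $X\not\cong Y$ both occur in $T$, then $\mu_Y(T)$ contains $X$ but not $Y$. Therefore $X'$ depends only on $X$, and we set $\rho X=X'$. This also proves uniqueness. The inverse bijection comes from $\rho^{-1}$. Compatibility with $[1]$ follows from the same compatibility on silting complexes.

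Finally, let $(T,X)$ and $(U,Y)$ be pointed. We claim that
$$t(Y,X)\le0\iff U^{\uparrow m}\ge T^{\downarrow l}\ \text{ for some }l,m.$$
The implication $\Leftarrow$ is clear. Conversely, if $t(Y,X)\le0$, then Lemma 3.2 first gives $m$ with $t(U^{\uparrow m},X)\le0$. It then gives $l$ with $t(U^{\uparrow m},T^{\downarrow l})\le0$.

So $\rho$ preserves the condition $t(Y,X)\le0$. Applying this to all shifts of $X$ shows that $\rho$ preserves $t$. ∎

In particular, $\rho$ preserves the condition $\operatorname{Hom}^*(Y,X)=0$. We extend $\rho$ additively to sums of silting summands. This agrees with the original map on $\operatorname{silt}\Lambda$.

**Corollary 3.5.** *If an automorphism $\alpha$ of $\operatorname{silt}\Lambda$ fixes every indecomposable summand of $T$, then it fixes every silting complex in the component of $T$ in the Hasse quiver.*

*Proof.* A neighbour of $T$ is the unique lower cover, or the unique upper cover, that omits a given summand of $T$. So $\alpha$ fixes this neighbour. It fixes $n-1$ of the neighbour's summands, and hence all $n$. Now use induction. ∎

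### 3.3. Determining lowest degrees

The next lemma is a form of the Auslander–Buchsbaum formula, proved by the classical socle argument.

**Lemma 3.6.** *Let $X\in\mathcal T_\Gamma$ be indecomposable and presilting. For $Z\in\operatorname{thick}X$ and $D\in\mathcal T_\Gamma$ we have*
$$b(D,Z)=b(D,X)-t(Z,X),\qquad b(Z,D)=b(X,D)-t(X,Z).$$

*Proof.* We prove the first formula; the second is dual. If $Z=0$ or $\operatorname{Hom}^*(D,X)=0$, both sides are $+\infty$. Otherwise put $\beta=b(D,X)$, and shift $Z$ so that $t(Z,X)=0$. By (S1),
$$b(D,W)\ge\beta-t(W,X)\qquad(W\in\operatorname{thick}X).\tag{3.1}$$
It remains to show that $\operatorname{Hom}(D,Z[\beta])\ne0$.

Suppose that $W\in\operatorname{thick}X$ satisfies $t(W,X)\le0$. Let $W\to X_W$ be a left $\operatorname{add}X$-approximation, with cocone $W'$. The long exact sequence gives $t(W',X)\le-1$. By (3.1), $\operatorname{Hom}(D,W'[\beta])=0$. Hence
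$$\operatorname{Hom}(D,W[\beta])\to\operatorname{Hom}(D,X_W[\beta])\quad\text{is injective.}\tag{3.2}$$

Now take a triangle
$$Z\xrightarrow{f}X^m\xrightarrow{g}W\to Z[1]$$
in which $f$ is a minimal left $\operatorname{add}X$-approximation. Then $m\ge1$, and $t(W,X)\le0$ by the preceding paragraph. Let $h:W\to X_W$ be a left $\operatorname{add}X$-approximation. Since $hgf=0$ and $f$ is minimal, every entry of the matrix $hg$ lies in $\operatorname{rad}\operatorname{End}(X)$.

Choose a nonzero element $z$ in the socle of the $\operatorname{End}(X)$-module $\operatorname{Hom}(D,X[\beta])$. The element $(z,0,\dots,0)\in\operatorname{Hom}(D,X^m[\beta])$ is killed by $hg$. By (3.2) it is killed by $g$. It therefore lifts to a nonzero map $D\to Z[\beta]$. ∎

From now on, $\operatorname{gl.dim}\Lambda<\infty$. For a term $E$ of a full exceptional sequence in $\mathcal T_\Lambda$, put
$$c(E)=b(\rho E,\rho E).$$

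**Lemma 3.7.** *For every $Z\in\mathsf S(\Lambda)$ we have*
$$b(\rho E,\rho Z)=b(E,Z)+c(E),\qquad b(\rho Z,\rho E)=b(Z,E)+c(E).$$
*In particular, if $E'$ is also a term of some full exceptional sequence and $\operatorname{Hom}^*(E,E')\ne0$, then $c(E)=c(E')$.*

*Proof.* Choose a full exceptional sequence $(E_1,\dots,E_{n-1},E)$. Put
$$R=\bigoplus_{i<n}\rho E_i,\qquad X=\rho E,\qquad Y=\rho(\nu E).$$
Theorem 3.4 gives $\operatorname{Hom}^*(X,R)=0=\operatorname{Hom}^*(R,Y)$. Also, $R\oplus Y$ generates $\mathcal T_\Gamma$, since it becomes silting after shifting its summands.

By (S4), each $W\in\mathcal T_\Gamma$ lies in a triangle $W_R\to W\to W_Y\to W_R[1]$ with $W_R\in\operatorname{thick}R$ and $W_Y\in\operatorname{thick}Y$. The two vanishing conditions and Lemma 3.6 give
$$b(X,W)=b(X,W_Y)=b(X,Y)-t(W_Y,Y)=b(X,Y)-t(W,Y).$$
For $W=\rho Z$, Theorem 3.4 and (2.1) give $t(W,Y)=t(Z,\nu E)=-b(E,Z)$. Thus
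$$b(\rho E,\rho Z)=b(X,Y)+b(E,Z).$$
Taking $Z=E$ shows that $b(X,Y)=c(E)$. This proves the first formula.

The second formula is dual: place $E$ first and use $\nu^{-1}E$. For the last assertion, compute $b(\rho E,\rho E')$ by both formulas. ∎

**Lemma 3.8.** *If $\operatorname{gl.dim}\Gamma<\infty$, then $\rho$ sends full exceptional sequences to full exceptional sequences. In particular, $c(E)=0$ for all their terms $E$.*

*Proof.* Theorem 3.4 preserves the vanishing conditions and generation. So we only have to show that $X=\rho E$ is exceptional.

Place $E$ first in a full exceptional sequence. We obtain a silting complex $X\oplus R$ with $\operatorname{Hom}^*(R,X)=0$. Take $S$ as in (S5). It lies in $\mathcal T_\Gamma$ because $\operatorname{gl.dim}\Gamma<\infty$. In the triangle $S_R\to S\to S_X\to S_R[1]$ given by (S4), the first map is zero. Hence $S$ is a summand of $S_X$, so $S\in\operatorname{thick}X$.

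Lemma 3.6 gives $0=b(X,S)=b(X,X)-t(S,X)$. Therefore $t(S,X)=b(X,X)\le0$. Since also $t(X,S)=0$, (S1) gives $S\in\operatorname{add}X$. As $\operatorname{Hom}^*(X,S)$ is one-dimensional, so is $\operatorname{Hom}^*(X,X)$. ∎

**Proposition 3.9.** *Let $\Lambda$ be quasi-hereditary and put $U=\rho(\Lambda)$. Suppose that $U$ is a tilting complex or that $\operatorname{gl.dim}\Gamma<\infty$. Then*
$$b(U,\rho Z)=b(\Lambda,Z)\qquad\text{for all }Z\in\mathsf S(\Lambda).$$

*Proof.* We first show that $c(\Delta_i)=c(\nabla_i)=0$ for all $i$. If $\operatorname{gl.dim}\Gamma<\infty$, this is Lemma 3.8.

Suppose instead that $U$ is tilting, and use descending induction on $i$. If $\Delta_i=P_i$, then $\rho\Delta_i$ is a summand of $U$, so $c(\Delta_i)=0$. Otherwise $\operatorname{Ext}^1(\Delta_i,K_i)\ne0$, and hence $\operatorname{Ext}^1(\Delta_i,\Delta_j)\ne0$ for some $j>i$. Lemma 3.7 then gives $c(\Delta_i)=c(\Delta_j)=0$. Finally, $\operatorname{Hom}(\Delta_i,\nabla_i)\neq0$ gives $c(\nabla_i)=0$.

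By Lemma 3.7 we now have
$$b(U,\rho\nabla_j)=0=b(\rho\Delta_j,\rho\nabla_j),\qquad b(\rho\Delta_j,\rho Z)=b(\Delta_j,Z).\tag{3.3}$$
We claim that every $W\in\mathcal T_\Gamma$ satisfies
$$b(U,W)=\min_j b(\rho\Delta_j,W).\tag{3.4}$$

Since $t(U,\rho\Delta_j)=t(\Lambda,\Delta_j)=0$, (S1) shows that $\rho\Delta_j$ is built from nonnegative shifts of objects of $\operatorname{add}U$. Hence $b(\rho\Delta_j,W)\ge b(U,W)$.

For the reverse inequality, use (S4) to decompose $W$ into factors $W_j\in\operatorname{thick}\rho\nabla_j$. Since $\operatorname{Hom}^*(\rho\Delta_j,\rho\nabla_i)=0$ for $i\ne j$, we have $\operatorname{Hom}^*(\rho\Delta_j,W)\cong\operatorname{Hom}^*(\rho\Delta_j,W_j)$. Applying Lemma 3.6 twice and using (3.3), we get
$$b(\rho\Delta_j,W)=-t(W_j,\rho\nabla_j)=b(U,W_j).$$
As $b(U,W)\ge\min_j b(U,W_j)$, this proves (3.4).

Formula (3.4) also holds when $\rho$ is the identity of $\operatorname{silt}\Lambda$. Therefore
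$$b(U,\rho Z)=\min_j b(\rho\Delta_j,\rho Z)=\min_j b(\Delta_j,Z)=b(\Lambda,Z).\qquad∎$$

*Proof of Theorem 1.2.* Here $U=\Gamma$ is a tilting complex. For $T\in\operatorname{silt}\Lambda$, Theorem 3.4 and Proposition 3.9 give
$$t(\Gamma,\rho T)=t(\Lambda,T),\qquad b(\Gamma,\rho T)=b(\Lambda,T),\qquad t(\rho T,\Gamma)=t(T,\Lambda).$$
By the first two equalities, $T$ is a module if and only if $\rho T$ is. By the third, their projective dimensions agree. ∎

## 4. Proofs of Theorems 1.3 and 1.4

In this section both algebras have finite global dimension. Thus $\nu$ acts on both silting posets.

### 4.1. Determining the Serre functor

**Proposition 4.1.** *If $E$ is a term of a full exceptional sequence in $\mathcal T_\Lambda$, then $\rho(\nu E)\cong\nu(\rho E)$.*

*Proof.* Choose a full exceptional sequence $(E_1,\dots,E_{n-1},E)$. By Lemma 3.8, both
$$(\rho\nu E,\rho E_1,\dots,\rho E_{n-1})\quad\text{and}\quad(\nu\rho E,\rho E_1,\dots,\rho E_{n-1})$$
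are full exceptional sequences. Hence $\rho\nu E\cong\nu\rho E[m]$ for some $m$. Then
$$-m=t(\rho E,\nu\rho E[m])=t(\rho E,\rho\nu E)=t(E,\nu E)=0.\qquad∎$$

*Proof of Theorem 1.3.* Put $U=\rho(\Lambda)$. Proposition 3.9 gives $b(U,U)=0$, so $U$ is a tilting complex. By [R] there is a derived equivalence taking $U$ to $B=\operatorname{End}(U)$. We may therefore assume that $\Gamma=B$ and $\rho(\Lambda)=B$.

By (2.1) and Proposition 3.9,
$$T\ge\nu\Lambda\iff b(\Lambda,T)\ge0\iff b(B,\rho T)\ge0\iff\rho T\ge\nu B.$$
Thus $\rho(\nu\Lambda)=\nu B$. It follows that
$$\operatorname{gl.dim}B=t(\nu B,B)=t(\nu\Lambda,\Lambda)=\operatorname{gl.dim}\Lambda.$$

Next we show that $B$ is quasi-hereditary. This step is an instance of the description of highest weight categories by dual exceptional sequences [BB]; we include the short argument.

By Theorem 3.4 and Proposition 3.9, the objects $\rho\Delta_j$ and $\rho\nabla_j$ are $B$-modules. Decompose the indecomposable projective module $\rho P_i$ into factors $W_j\in\operatorname{thick}\rho\Delta_j$. By Lemma 3.8, each $W_j$ is a sum of shifts of $\rho\Delta_j$. Moreover,
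$$\operatorname{Hom}^*(W_j,\rho\nabla_j)\cong\operatorname{Hom}^*(\rho P_i,\rho\nabla_j).$$
The right side is concentrated in degree $0$. It vanishes for $j<i$ and is nonzero for $j=i$. The space $\operatorname{Hom}^*(\rho\Delta_j,\rho\nabla_j)$ is nonzero and concentrated in degree $0$. Hence $W_j\in\operatorname{add}\rho\Delta_j$ for all $j$, with $W_j=0$ for $j<i$ and $W_i\ne0$.

So $\rho P_i$ maps onto $W_i$, with kernel filtered by the $\rho\Delta_j$ for $j>i$. Since $\rho P_i$ has simple top, $W_i\cong\rho\Delta_i$. The remaining conditions in the definition hold by Lemma 3.8. This proves (1).

For (2), consider the automorphism $\alpha=\nu^{-1}\rho^{-1}\nu\rho$ of $\operatorname{silt}\Lambda$. It fixes $\Lambda$, because $\rho(\nu\Lambda)=\nu\rho(\Lambda)$, so it permutes the $P_i$. It fixes every $\nabla_j$ by Proposition 4.1. The module $P_i$ is distinguished among the indecomposable projectives by the least $j$ with $\operatorname{Hom}^*(P_i,\nabla_j)\ne0$. Hence $\alpha$ fixes every $P_i$.

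By Corollary 3.5, $\rho(\nu T)=\nu\rho(T)$ for all $T$ in the component of $\Lambda$. Finally, (2.1) shows that a silting complex $T$ is tilting exactly when $T\ge\nu T$. ∎

### 4.2. Determining the algebra

**Lemma 4.2.** *Let $E$ precede $F$ in a full exceptional sequence in $\mathcal T_\Lambda$. Then $\rho\,\mathsf R(E,F)$ is a shift of $\mathsf R(\rho E,\rho F)$, and*
$$\min\{2,\dim\operatorname{Hom}^*(E,F)\}=\min\{2,\dim\operatorname{Hom}^*(\rho E,\rho F)\}.$$

*Proof.* We may assume that $E$ and $F$ are adjacent. Replacing them by $(F,\mathsf R(E,F))$ and then applying $\rho$ gives a full exceptional sequence. So does applying $\rho$ first and then making the replacement. These two sequences differ in at most one term, so the two terms agree up to shift.

Put $V=\operatorname{Hom}^*(E,F)$. Theorem 3.4 preserves the condition $V=0$. The defining triangle shows that $\operatorname{Hom}^*(E,\mathsf R(E,F))=0$ exactly when the canonical map $k\to V^\vee\otimes V$ is bijective. This happens exactly when $\dim V=1$. By the first assertion and Theorem 3.4, this condition is also preserved. ∎

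*Proof of Theorem 1.4.* In both cases we can number the projectives so that $(P_1,\dots,P_n)$ is a full exceptional sequence. Then $\Lambda$ is quasi-hereditary with $\Delta_i=P_i$. By Theorem 1.3 we may assume that $\Gamma=B$ and $\rho(\Lambda)=B$. By Lemma 3.8, the projective $B$-modules $P_i'=\rho P_i$ form a full exceptional sequence.

(1) Theorem 1.3 shows that $B$ is hereditary, say $B=kQ'$. The simple $\Lambda$-modules $S_i$ form a full exceptional sequence in a suitable order. Each $\rho S_i$ is an indecomposable $B$-module with $\operatorname{Hom}(P_j',\rho S_i)=0$ for $j\ne i$. Since $\operatorname{End}(P_i')=k$, it is the simple top of $P_i'$.

For $i\ne j$, the space $\operatorname{Hom}^*(S_i,S_j)=\operatorname{Ext}^1(S_i,S_j)$ counts arrows of $Q$, and likewise for $Q'$. By Lemma 4.2, the arrow multiplicities of $Q$ and $Q'$ agree after truncation at $2$.

If $Q$ has no multiple arrows, then $Q'\cong Q$. So there is a derived equivalence $\Phi$ with $\Phi(P_i)\cong\rho P_i$ for all $i$. The Hasse quiver of $\operatorname{silt}kQ$ is connected [AI, Theorem 1.2]. By Corollary 3.5, $\Phi^{-1}\rho$ is the identity.

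(2) Index the projectives by $\mathbb X$, so that $\operatorname{Hom}(P_x,P_y)$ is $k$ for $x\le y$ and zero otherwise. All composites of nonzero maps between them are nonzero. By Theorem 3.4 and Lemma 4.2, the spaces $\operatorname{Hom}(P_x',P_y')$ have the same dimensions. Choose basis elements $f_{xy}$ of the nonzero ones, with $f_{xx}=\mathrm{id}$.

Let $x<y<z$. The object $\mathsf R(P_x,P_y)$ is the cocone of a nonzero map $P_x\to P_y$. Composition with this map is a bijection $\operatorname{Hom}(P_y,P_z)\to\operatorname{Hom}(P_x,P_z)$. Hence $\operatorname{Hom}^*(\mathsf R(P_x,P_y),P_z)=0$. By Lemma 4.2 and Theorem 3.4,
$$\operatorname{Hom}^*(\mathsf R(P_x',P_y'),P_z')=0.$$
This says that $f_{yz}f_{xy}\neq0$.

Write $f_{yz}f_{xy}=\lambda_{xyz}f_{xz}$ with $\lambda_{xyz}\in k^\times$. By associativity, $\lambda$ is a $2$-cocycle on the order complex of $\mathbb X$. Thus $B$ is the incidence algebra twisted by $\lambda$. If $H^2(\mathbb X,k^\times)=0$, rescaling the $f_{xy}$ gives $B\cong\Lambda$. ∎

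A finite lattice has a least element, so its order complex is contractible. Since derived equivalences induce isomorphisms of silting posets, we obtain the following.

**Corollary 4.3.** *Let $\Lambda$ be the path algebra of an acyclic quiver without multiple arrows, or the incidence algebra of a finite lattice. An algebra $\Gamma$ of finite global dimension is derived equivalent to $\Lambda$ if and only if $\operatorname{silt}\Gamma\simeq\operatorname{silt}\Lambda$ as posets.*
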